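\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\no}{\noindent}
\newcommand{\oln}[1]{\overline{#1}}

\begin{document}

\title[Range of the Berezin transform]{A short proof of Rao's theorem\\ on the range of the Berezin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B(u)$ be the Berezin transform of a summable function $u$ on the unit disk. Rao proved that if
$$B(u)=\sum_{i=1}^N f_i\oln g_i$$
with $f_i,g_i$ holomorphic, then $u$ is harmonic except at $N$ points or fewer, where it has at worst a logarithmic singularity and simple poles. His proof rests on a theorem of Alexandrov and Rozenblum about distributions, which is obtained in turn by a reduction to Luecking's theorem about measures.

We give a short direct proof that assumes neither theorem and needs no such reduction. It tests Luecking's determinant identity on a single function, supported where the elementary symmetric polynomials are local coordinates. The bound $N$ comes out of the same step.
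\end{abstract}

\maketitle

\section{Introduction}

Write $dA=dx\,dy/\pi$ for normalized area measure on the unit disk $\disk$, and put $\Delta=\partial\oln\partial$. The Berezin transform of $u\in L^1(\disk)$ is
$$B(u)(z)=\int_\disk u(\zeta)\frac{(1-|z|^2)^2}{|1-\zeta\oln z|^4}\,dA(\zeta).$$
The starting point of the subject is the following result.
\vskip 10pt

\no{\bf Theorem A:} (Ahern \cite{a}) {\em Let $u\in L^1(\disk)$ and $B(u)=f\oln g$, with $f,g$ holomorphic and nonconstant. Then $f=p\circ\phi$ and $g=q\circ\phi$ for an automorphism $\phi$ of $\disk$ and polynomials $p,q$ of degree at most $2$ with $\deg pq\leq3$.}
\vskip 10pt

Replacing $\oln z$ by an independent variable $w\in\disk$ gives
$$B(u)(z,w)=\int_\disk u(\zeta)\frac{(1-zw)^2}{(1-\oln\zeta z)^2(1-\zeta w)^2}\,dA(\zeta)
=\sum_{k,l\geq0}b_{k,l}z^kw^l.\eqno(1)$$
As in \cite{r}, the {\bf rank} of $B(u)$ is the dimension of the space spanned by the coefficients of the powers of $w$. This is the rank of the matrix $[b_{k,l}]$.
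\vskip 10pt

\no{\bf Remark 1:} If $B(u)=\sum_{i=1}^Nf_i\oln g_i$ with $f_i,g_i$ holomorphic, then $[b_{k,l}]$ is a sum of $N$ matrices of rank at most one. So $B(u)$ has rank at most $N$.
\vskip 10pt

Rao \cite{r} found the form of every $u$ whose transform has finite rank; this is Theorem 1 below. His proof has three layers. He shows that a certain compactly supported distribution has a moment matrix of finite rank, and quotes the theorem of Alexandrov and Rozenblum \cite{ar} that its support is then finite. They prove this by solving a sequence of $\oln\partial$-equations, gaining a Sobolev derivative each time, until they reach a function; they then retrace their steps and count the points by interpolation. To the function they apply the theorem of Luecking \cite{l}, which is proved with determinants and the Stone--Weierstrass theorem. Borichev and Rozenblum \cite{br} later gave another proof for functions, using Wronskians. The extension of Rao's work to the ball by Le and Tikaradze \cite{lt} also relies on \cite{ar}.

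Alexandrov and Rozenblum remark that their reduction seems to be necessary, because the density lemma behind Luecking's proof is false for approximation with derivatives \cite[Sections 1 and 3]{ar}. Our observation is that this lemma is not needed. Only one function of $N+1$ variables has to be approximated, and it vanishes wherever two variables are close. It is therefore a smooth function of the elementary symmetric polynomials, and ordinary polynomial approximation applies. This removes the middle layer entirely and shortens the last one.

In the proof below, the identity of Step 1 is Rao's. He derives it from Ahern's symmetry of the Berezin kernel, while we compare coefficients. The determinant argument of Step 2 is Luecking's. Step 3 is the new point, and Step 4 is the standard argument with which Rao also ends. Apart from calculus and Laurent series we use two classical facts.
\begin{itemize}
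\item {\em Weyl's lemma.} If $u$ is summable on an open disk $U$ and $\int u\,\Delta\varphi\,dA=0$ for all $\varphi\in C_c^\infty(U)$, then $u$ agrees almost everywhere on $U$ with a harmonic function.
\item {\em Weierstrass's theorem} \cite[Chapter 15]{t}. Every function in $C^\infty(\mathbb{R}^d)$ is the limit of a sequence of polynomials, with every derivative converging uniformly on compact sets.
\end{itemize}

\section{Main Theorem}

\no{\bf Theorem 1:} (Rao \cite{r}) {\em Let $u\in L^1(\disk)$, and suppose that $B(u)$ has rank at most $N$. Then there are points $a_1,\dots,a_N\in\disk$, constants $D_i,E_i,F_i$, any of which may be zero, and a summable harmonic function $h$ on $\disk$ such that, almost everywhere,}
$$u(\zeta)=h(\zeta)+\sum_{i=1}^N\left(D_i\ln|\zeta-a_i|+\frac{E_i}{\zeta-a_i}+\frac{F_i}{\oln{\zeta-a_i}}\right).$$

\no{\bf Proof.} {\em Step 1: the coefficients of $B(u)$.} For $\psi\in C^\infty(\C)$ put
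$$L\psi=\Delta\big((1-|\zeta|^2)^2\psi\big),\qquad \Lambda(\psi)=\int_\disk u\,L\psi\,dA.$$
For fixed $z,w\in\disk$ the kernel in (1) equals
$$(1-2zw+z^2w^2)\sum_{k,l\geq0}(k+1)(l+1)\,\oln\zeta^k\zeta^lz^kw^l,$$
and the series converges uniformly for $|\zeta|\leq1$. The coefficient of $z^{k+1}w^{l+1}$ is
$$(k+2)(l+2)\,\oln\zeta^{k+1}\zeta^{l+1}-2(k+1)(l+1)\,\oln\zeta^k\zeta^l+kl\,\oln\zeta^{k-1}\zeta^{l-1},$$
the last term being absent if $kl=0$. This is exactly $L(\oln\zeta^k\zeta^l)$. Hence
$$\Lambda(\oln\zeta^k\zeta^l)=b_{k+1,l+1}\qquad(k,l\geq0).\eqno(2)$$

\no{\em Step 2: the minors of order $n=N+1$.} For $\Phi\in C^\infty(\C^n)$ put
$$T(\Phi)=\int_{\disk^n}u(\zeta_1)\cdots u(\zeta_n)\,(L_1\cdots L_n\Phi)\,dA(\zeta_1)\cdots dA(\zeta_n),$$
where $L_j$ is $L$ acting in the variable $\zeta_j$. By Fubini's theorem,
$$T\big(\psi_1(\zeta_1)\cdots\psi_n(\zeta_n)\big)=\Lambda(\psi_1)\cdots\Lambda(\psi_n).\eqno(3)$$
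Expanding the determinant and using (2) and (3), we get for all exponents $k_j,l_i\geq0$
$$T\Big(\oln\zeta_1^{k_1}\cdots\oln\zeta_n^{k_n}\det\big[\zeta_j^{l_i}\big]_{i,j=1}^n\Big)
=\det\big[b_{k_j+1,\,l_i+1}\big]_{i,j=1}^n=0,$$
since the rank is less than $n$. Every alternating polynomial in $\zeta_1,\dots,\zeta_n$ is a linear combination of the determinants $\det[\zeta_j^{l_i}]$, as one sees by antisymmetrizing its monomials. So $T(P\oln Q)=0$ whenever $P,Q$ are holomorphic polynomials and $P$ is alternating.

Let $V=\prod_{i<j}(\zeta_j-\zeta_i)$, and let $\sigma=(\sigma_1,\dots,\sigma_n):\C^n\to\C^n$ be the map given by the elementary symmetric polynomials. Taking $P=V\sigma^\alpha$ and $Q=V\sigma^\beta$, for multi-indices $\alpha,\beta$, we find that
$$T\big(|V|^2\,(\chi\circ\sigma)\big)=0\eqno(4)$$
whenever $\chi(s)$ is a polynomial in $s$ and $\oln s$. Now $|T(\Phi)|$ is at most a constant times the largest of the derivatives of $\Phi$ of order $\leq2n$ on $\oln\disk^n$. By Weierstrass's theorem and the chain rule, (4) therefore holds for every $\chi\in C^\infty(\C^n)$.
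\vskip 10pt

\no{\em Step 3: there are at most $N$ singular points.} Call a point of $\disk$ singular if it has no neighborhood in which $u$ agrees almost everywhere with a harmonic function. Suppose there are $n$ such points, and surround them by disjoint open disks $U_1,\dots,U_n\subset\disk$. By Weyl's lemma there are $\varphi_j\in C_c^\infty(U_j)$ with $\int u\,\Delta\varphi_j\,dA=1$. Then $\psi_j=\varphi_j/(1-|\zeta|^2)^2$ lies in $C_c^\infty(U_j)$, and $\Lambda(\psi_j)=1$.

The value $\sigma(\zeta_1,\dots,\zeta_n)$ determines the polynomial $\prod_j(t-\zeta_j)$, and hence the $\zeta_j$ up to order. So $\sigma$ is one-to-one on $U=U_1\times\dots\times U_n$. By the implicit function theorem, simple zeros of a polynomial depend holomorphically on its coefficients. Thus $\sigma$ is a diffeomorphism of $U$ onto an open set. As $V\neq0$ on $U$, we may define $\chi\in C_c^\infty(\C^n)$ by
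$$\chi\circ\sigma=\frac{\psi_1(\zeta_1)\cdots\psi_n(\zeta_n)}{|V|^2}\ \mbox{ on }U,\qquad \chi=0\ \mbox{ off }\sigma(U).$$
Then, with $\tau$ running over the permutations of $1,\dots,n$,
$$|V|^2\,(\chi\circ\sigma)=\sum_\tau\psi_{\tau(1)}(\zeta_1)\cdots\psi_{\tau(n)}(\zeta_n)\quad\mbox{on }\C^n.\eqno(5)$$
Indeed, both sides are symmetric, they agree on $U$, and both vanish at any point that is not a permutation of a point of $U$. Apply $T$ to (5). The left side gives $0$ by (4), and the right side gives $n!$ by (3). This is a contradiction.
\vskip 10pt

\no{\em Step 4: the form of the singularities.} After a change on a null set, $u$ is harmonic in $\disk$ except at points $a_1,\dots,a_m$, where $m\leq N$. In a punctured disk about one of them, say $a$, it has a Laurent expansion
$$u(\zeta)=c_0+D\ln|\zeta-a|+\sum_{k\neq0}\Big(c_k(\zeta-a)^k+d_k\oln{(\zeta-a)}^{\,k}\Big).$$
For $k\geq1$, the Fourier coefficients of $u(a+re^{i\theta})$ of index $-k$ and $k$ are
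$$c_{-k}r^{-k}+d_kr^k\qquad\mbox{and}\qquad c_kr^k+d_{-k}r^{-k}.$$
Both are bounded by the mean of $|u|$ over the circle $|\zeta-a|=r$, so both are integrable against $r\,dr$ near $0$. This forces $c_{-k}=d_{-k}=0$ for $k\geq2$. Subtract from $u$, for each $a=a_i$, the three remaining singular terms
$$D\ln|\zeta-a|+\frac{c_{-1}}{\zeta-a}+\frac{d_{-1}}{\oln{\zeta-a}}.$$
They are summable on $\disk$ and harmonic away from $a$. What is left is a summable function $h$, harmonic in all of $\disk$. If $m<N$, add terms with zero coefficients. QED.

\section{Applications}

The theorem that Rao quotes, which contains Luecking's, is a by-product of the proof.
\vskip 10pt

\no{\bf Theorem 2.} (Alexandrov and Rozenblum \cite[Theorem 3.1]{ar}) {\em If $\Lambda$ is a compactly supported distribution on $\C$ and the matrix $[\Lambda(\oln\zeta^k\zeta^l)]$ has rank at most $N$, then the support of $\Lambda$ has at most $N$ points.}
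\vskip 10pt

\no{\bf Proof.} Let $T$ be the tensor product of $n=N+1$ copies of $\Lambda$. It satisfies (3) and is continuous on $C^\infty(\C^n)$, so Step 2 gives (4). If the support had $n$ points, there would be disjoint disks $U_j$ and functions $\psi_j\in C_c^\infty(U_j)$ with $\Lambda(\psi_j)=1$. Then (5) would contradict (4). QED.
\vskip 10pt

\no{\bf Comment.} This does not conflict with the counterexample to density in \cite[Section 3]{ar}. The obstruction there is a derivative taken at the origin, where all the variables coincide, and the function (5) vanishes near that point when $n\geq2$.
\vskip 10pt

We close with two consequences of Theorem 1 that were also drawn in \cite{r}.
\vskip 10pt

\no{\bf Corollary 1.} (\v Cu\v ckovi\'c and Li \cite{cl}) {\em If $u\in L^1(\disk)$ and $B(u)$ is harmonic, then so is $u$.}
\vskip 10pt

\no{\bf Proof.} The proof of Theorem 1 uses only the rank of $[b_{k+1,l+1}]_{k,l\geq0}$. Here this matrix is zero, so the proof applies with $N=0$. QED.
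\vskip 10pt

\no{\bf Proof of Theorem A.} By Theorem 1, $u$ is harmonic except possibly at one point $a$. Choose an automorphism $\phi$ with $\phi(a)=0$, and put $p=f\circ\phi^{-1}$, $q=g\circ\phi^{-1}$ and $v=u\circ\phi^{-1}$. Then $v$ is summable, and $B(v)=p\oln q$ because $B$ commutes with automorphisms. By Step 4,
$$v=h+D\ln|\zeta|+E/\zeta+F/\oln\zeta.$$
We have $B(h)=h$, and the transforms of the other terms, computed in \cite{a}, can be read off from (1). They give
$$p\oln q=h+\tfrac12D(z\oln z-1)+E(2\oln z-z\oln z^2)+F(2z-z^2\oln z).$$
So the Taylor coefficients of $p$ and $q$ satisfy $p_k\oln q_l=0$ whenever $k,l\geq1$ and $k+l>3$. Since neither function is constant, both are polynomials with $\deg p+\deg q\leq3$, and each degree is at most $2$. QED.

\end{document}
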